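\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{The smoothness threshold for Szeg\"o factorization\\ in the non-commutative unit row-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jury and Martin gave several equivalent conditions for a non-column--extreme multiplier $b$ of the Fock space to form an inner column with its Sarason function, and verified them for rational $b$. We determine how much smoothness forces these conditions. For a regular weight $w$, they hold whenever the tails of the Taylor series of $b$ are $O(e^{-w_n})$ if and only if $\sum w_n^2/(n^2\log n)=\infty$. The same criterion decides whether a positive multi-Toeplitz operator of finite entropy must be factorable. As an application, the non-commutative Fej\'er--Riesz theorem holds for all symbols with radius of convergence greater than $11.02$, but fails for a symbol with radius of convergence greater than $1$.
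\end{abstract}

\section{Introduction}

By Szeg\"o's theorem, a positive Toeplitz operator on the Hardy space $H^2$ which dominates $T_g^*T_g$ for some non-zero $g\in H^\infty$ is itself of the form $T_a^*T_a$. Consequently, every non-extreme $b$ in the unit ball of $H^\infty$ has an outer companion $a$ with $|a|^2+|b|^2=1$ on the circle, and the polynomials are dense in the de Branges--Rovnyak space of $b$. No regularity of $b$ is needed. In several non-commuting variables regularity is needed, and we find the precise amount.

Let $2\le d<\infty$, and let $\mathbb H^2_d$ be the Fock space of square--summable power series in $d$ non-commuting (NC) variables. Write $L_j$ for left multiplication by the $j$th variable and $M_f$ for right multiplication by $f$. A bounded operator $T$ is \emph{left Toeplitz} if $L_j^*TL_k=\delta_{j,k}T$. If $T$ is also self-adjoint, it is determined by its \emph{symbol} $t:=T1$. A positive $T$ is \emph{factorable} if $T=M_a^*M_a$ for some right multiplier $a$. Its \emph{entropy} is $\log\Delta(T)$, where
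\[
\Delta(T):=\inf\{\langle p,Tp\rangle : p\in\mathbb H^2_d,\ p(0)=1\}.
\]

\begin{thmA}[Popescu]\label{Pop}
Let $T\ge0$ be left Toeplitz.
\begin{enumerate}
\item[\rm(i)] $T$ has a non-zero factorable minorant if and only if $\Delta(T)>0$.
\item[\rm(ii)] If $T$ is invertible, then $T=M_a^*M_a$ with $a$ outer, that is, with $M_a$ of dense range.
\item[\rm(iii)] If the symbol of $T$ is a polynomial of degree at most $N$, then $T=M_c^*M_c$ for a polynomial $c$ of degree at most $N$.
\end{enumerate}
\end{thmA}

See \cite[Corollaries 1.2 and 1.4]{Pop-entropy} and \cite[Theorem 1.6]{Pop-multi}. Popescu asked in \cite{Pop-entropy} whether finite entropy implies factorability. Jury and Martin \cite{JM} translated this into a question about the unit ball $[\mathbb H^\infty_d]_1$ of the left multiplier algebra. For $b$ in this ball, let $b^{\rm t}$ be the series obtained by reversing all words, and put $b(R)=M_{b^{\rm t}}$. One calls $b$ \emph{inner} if $b(R)$ is isometric, and \emph{column--extreme} (CE) if $I-b(R)^*b(R)$ has no non-zero factorable minorant. A non-CE $b$ has an outer \emph{Sarason function} $a$, and $a(R)^*a(R)$ is the largest such minorant \cite[Corollary 1]{JM}. Let $\mathscr H^{\rm t}(b)$ be the operator--range space of $(I-b(R)b(R)^*)^{1/2}$, and let $X=L^*|_{\mathscr H^{\rm t}(b)}$.

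\begin{thmA}[{Jury--Martin \cite[Theorem 3]{JM}}]\label{JMthm}
For non-CE $b\in[\mathbb H^\infty_d]_1$ with Sarason function $a$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] The column $\binom ba$ is inner.
\item[\rm(ii)] $X^*$ is pure.
\item[\rm(iii)] $\sum_{|\omega|=n}\|X^\omega b^{\rm t}\|^2_{\mathscr H^{\rm t}(b)}\to0$.
\item[\rm(iv)] $\mathscr H^{\rm t}(b)$ contains the free polynomials as a dense subspace.
\item[\rm(v)] $\mathscr H^{\rm t}(b)$ is the domain of $(b(R)a(R)^{-1})^*$.
\end{enumerate}
\end{thmA}

They proved that these conditions hold for NC rational $b$, and deduced a Fej\'er--Riesz theorem for NC rational symbols \cite[Theorems 4 and 5]{JM}.

We replace rationality by a sharp decay condition. A \emph{weight} is a positive sequence $w=(w_n)$ such that, for large $n$, $w_n$ is non-decreasing and $w_n/\sqrt n$ is non-increasing. It is \emph{regular} if moreover $w_n\ge\sqrt n\,(\log n)^{-1/4}$ for large $n$. With $P_{\ge n}$ the projection onto words of length at least $n$, set
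\[
\mathscr C(w):=\{f\in\mathbb H^2_d : \|P_{\ge n}f\|=O(e^{-w_n})\}.
\]

\begin{thm*}[Theorem \ref{main}]
For a regular weight $w$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] The conditions of Theorem \ref{JMthm} hold for every non-CE $b\in[\mathbb H^\infty_d]_1\cap\mathscr C(w)$.
\item[\rm(b)] Every positive left Toeplitz operator of finite entropy with symbol in $\mathscr C(w)$ is factorable.
\item[\rm(c)] $\displaystyle\sum_{n\ge2}\frac{w_n^2}{n^2\log n}=\infty$.
\end{enumerate}
\end{thm*}

For example, decay of order $\exp(-\sqrt n/(\log\log n)^\gamma)$ suffices exactly when $\gamma\le1/2$. By comparison of weights, decay of order $\exp(-cn^\beta)$ suffices exactly when $\beta\ge1/2$. In particular, Popescu's question has a negative answer even for symbols that decay faster than every power of $n$.

The rational Fej\'er--Riesz theorem has no entropy hypothesis. In one variable that hypothesis is automatic for every non-zero symbol analytic across the circle. In the row-ball, the radius of convergence $1/\limsup\|P_{\ge n}t\|^{1/n}$ matters. Put $R_0:=e^{2x_0}=11.016\ldots$, where $x_0>0$ solves $x_0\tanh x_0=1$.

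\begin{thm*}[Theorem \ref{analytic}]
Every positive left Toeplitz operator whose symbol has radius of convergence greater than $R_0$ is factorable. There is a non-factorable positive left Toeplitz operator whose symbol has radius of convergence greater than $1$.
\end{thm*}

Thus there is a critical radius in $(1,R_0]$. We do not determine its value.

The scale $e^{-c\sqrt n}$ is familiar from McCarthy's description of the common range of the co-analytic Toeplitz operators \cite{McC}; see \cite{AHMR} for the Drury--Arveson space. It comes from Harnack's inequality for outer functions. We prove an NC version of that inequality in Lemma \ref{harnack}. (Harnack inequalities for positive free pluriharmonic functions are due to Popescu \cite{Pop-hyp}.) To pass below this scale we use an iteration related to Wilson's Newton method for spectral factorization \cite{Wilson}, in which an outer function is repeatedly multiplied by functions of positive real part. The counterexamples are limits of factorable operators whose outer factors carry a fixed amount of mass to ever higher degrees.

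\section{Background and Notation}

\subsection{Right multipliers}

Inner products are conjugate-linear in the first variable. The projections $P_n$ and $P_{\le n}$ are defined like $P_{\ge n}$. From now on \emph{multiplier} means right multiplier, and $\|f\|_M:=\|M_f\|$. The operators $M_f$ form the commutant of the left shifts \cite[Theorem 1.2]{DP}, and $M_{fg}=M_gM_f$. We call $f$ \emph{invertible} if $M_f$ is invertible, in which case $f^{-1}$ is a multiplier. If $f$ or $g$ is homogeneous, then $\|fg\|=\|f\|\|g\|$. The adjoint $M_f^*$ does not raise degrees, so
\begin{equation}\label{tail}
\|P_{\ge n}M_f^*g\|\le\|f\|_M\|P_{\ge n}g\|.
\end{equation}

The dilation $f^{[r]}:=\sum r^nP_nf$ is multiplicative in $f$. For $|r|=1$, $M_{f^{[r]}}$ is unitarily equivalent to $M_f$. For $|r|<1$ it is the Poisson integral of these operators, and is analytic in $r$. Hence dilation by $0<r<1$ does not increase multiplier norms and preserves positivity of real parts. If $f(0)=0$, the Schwarz lemma gives $\|f^{[r]}\|_M\le r\|f\|_M$.

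The seminorms $\|f\|_{(n)}:=\|P_{\le n}M_f\|=\|M_f^*P_{\le n}\|$ are submultiplicative, and
\begin{equation}\label{semi}
\|f\|_{(n)}\le\sum_{j\le n}\|P_jf\|,\qquad \|f\|_{(n)}\le r^{-n}\|f^{[r]}\|_M\quad(0<r\le1).
\end{equation}

\subsection{Left Toeplitz operators}

Let $0\le T\le I/2$ be left Toeplitz with symbol $t$, and let $0<\epsilon\le1/2$. By Theorem \ref{Pop}(ii), $T+\epsilon I=M_{a_\epsilon}^*M_{a_\epsilon}$ for an invertible contractive multiplier $a_\epsilon$ with $a_\epsilon(0)>0$. The numbers $a_\epsilon(0)^2=\Delta(T+\epsilon I)$ decrease to $\Delta(T)$ as $\epsilon\downarrow0$. Applying the factorization to $1$ gives
\begin{equation}\label{aeps}
a_\epsilon=(M_{a_\epsilon}^*)^{-1}(t+\epsilon),\qquad
\|P_{\ge n}a_\epsilon\|\le\sum_{j\ge n}\|a_\epsilon^{-1}\|_{(j)}\|P_jt\|\quad(n\ge1).
\end{equation}

\begin{lemma}\label{transfer}
Let $b\in[\mathbb H^\infty_d]_1$ and $T=I-b(R)^*b(R)$. Then $b$ is non-CE if and only if $\Delta(T)>0$, and in that case the conditions of Theorem \ref{JMthm} hold if and only if $T$ is factorable. Moreover, $\|P_{\ge n}T1\|\le\|P_{\ge n}b\|$ for $n\ge1$.

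Conversely, every left Toeplitz $T$ with $0\le T\le I/2$ arises in this way from some $b$ with $\|P_{\ge n}b\|\le\sqrt2\|P_{\ge n}T1\|$ for $n\ge1$.
\end{lemma}
\begin{proof}
The equivalences follow from Theorem \ref{Pop}(i) and the maximality of the Sarason function. The first inequality is \eqref{tail}. For the converse, factor $I-T=M_f^*M_f$ with $\|f^{-1}\|_M\le\sqrt2$. Then $f=(M_f^*)^{-1}(1-T1)$, and $b=f^{\rm t}$ satisfies the bound by \eqref{tail}.
\end{proof}

\section{Growth of the inverse of an outer function}

\begin{lemma}\label{harnack}
Let $u$ be an invertible contractive multiplier with $u(0)=e^{-E}>0$. If $\lambda>0$ and $r=e^{-\lambda}$, then
\[
\|u^{[r]}\|_M\le e^{-E\tanh(\lambda/2)},\qquad \|(u^{[r]})^{-1}\|_M\le e^{E\coth(\lambda/2)}.
\]
Consequently $\log\|u^{-1}\|_{(n)}\le E+\sqrt{8En}$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ with $M_u^*M_u\ge\delta I$. For $0\le j\le m$, factor
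\[
I-\tfrac jm(I-M_u^*M_u)=M_{u_j}^*M_{u_j},
\]
with $u_j$ invertible, $u_j(0)>0$, $u_0=1$ and $u_m=u$. Then
\[
M_{u_j}^*M_{u_j}\le M_{u_{j-1}}^*M_{u_{j-1}}\le\left(1+\tfrac1{m\delta}\right)M_{u_j}^*M_{u_j}.
\]
So $v_j:=u_{j-1}^{-1}u_j$ is contractive and $\|v_j^{-1}\|_M^2\le1+1/(m\delta)$. Writing $\rho_j=v_j(0)=e^{-E_j}$, we have $u=v_1\cdots v_m$, $\sum E_j=E$ and $0\le E_j\le1/(m\delta)$.

If $\rho_j=1$, then $v_j=1$. Otherwise $g_j=(v_j-\rho_j)(1-\rho_jv_j)^{-1}$ is contractive and vanishes at $0$, so $\|g_j^{[r]}\|_M\le r$. Since $v_j=(\rho_j+g_j)(1+\rho_jg_j)^{-1}$, von Neumann's inequality gives, for large $m$,
\[
\|v_j^{[r]}\|_M\le\frac{\rho_j+r}{1+\rho_jr},\qquad
\|(v_j^{[r]})^{-1}\|_M\le\frac{1-\rho_jr}{\rho_j-r}.
\]
The logarithms of these bounds are $-E_j\frac{1-r}{1+r}+O(m^{-2})$ and $E_j\frac{1+r}{1-r}+O(m^{-2})$, uniformly in $j$. Multiply over $j$ and let $m\to\infty$.

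Finally, \eqref{semi} gives $\log\|u^{-1}\|_{(n)}\le n\lambda+E(1+2/\lambda)$. Minimize over $\lambda$.
\end{proof}

The next proposition shows that the inverse of a sufficiently smooth function grows only polynomially. It is essential that the exponent depends polynomially on $N$ and not at all on $\|a^{-1}\|_M$. Put $v(n):=\sqrt n\,(\log n)^{-1/3}$.

\begin{prop}\label{growth}
For each $K\ge1$, the following holds for all sufficiently large integers $N$. If $a$ is an invertible multiplier with $a(0)=1$, $\|a\|\le K$ and $\|P_na\|\le e^{-v(n)}$ for $n\ge N$, then
\[
\|a^{-1}\|_{(n)}\le(n+1)^{N^5}\qquad(n\ge1).
\]
\end{prop}
\begin{proof}
Replacing $a$ by $a^{[r]}$ and letting $r\uparrow1$ at the end, we may assume that $a$ lies in the algebra $\mathscr O$ of series with radius of convergence greater than $1$. If $f\in\mathscr O$ is invertible, then $f^{-1}\in\mathscr O$, because $r\mapsto M_{f^{[r]}}$ is analytic near the closed unit disk and invertible on it.

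\emph{Step 1: the iteration.} Set $\eta=(\log N)^{-3/4}$, $k_0=10N^4$ and $\tau_k=\eta/k$. Starting from $a_{k_0}=a$, define, for $k_0\le k<N^5$,
\[
q_k=a_k^{-1},\qquad h_k=2\|q_k\|^{-2}M_{q_k}^*q_k-1,\qquad H_k=1-\tau_k+\tau_kh_k,\qquad a_{k+1}=a_kH_k.
\]
Suppose that $a_k\in\mathscr O$ is invertible with $a_k(0)=1$. Then $h_k\in\mathscr O$ by \eqref{tail}, and $h_k(0)=1$. Comparing symbols shows that
\[
M_{h_k}+M_{h_k}^*=2\|q_k\|^{-2}M_{q_k}^*M_{q_k}\ge0.
\]
So $H_k$ is invertible, $a_{k+1}$ has the same three properties, and the iteration is well defined. Applying the last identity to $a_k$ gives
\begin{equation}\label{newton}
a_kh_k+M_{h_k}^*a_k=2\|q_k\|^{-2}.
\end{equation}
For homogeneous $f$ we have $|\langle fq_k,q_k\rangle|\le\|f\|\|q_k\|^2$. Hence $\|P_nh_k\|\le2$ and $\|h_k\|_{(n)}\le2n+1$.

\emph{Step 2: the iterates remain smooth.} Put $G_k=1-\tau_k-\tau_kh_k$. By \eqref{newton}, $a_{k+1}-M_{G_k}^*a_k$ is a constant. Therefore $a_k$ differs by a constant from $M_G^*a$, where $G=G_{k-1}\cdots G_{k_0}$. We claim that
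\begin{equation}\label{Gbound}
\log\|G\|_{(n)}\le\min\{6\sqrt{\eta n},\ N^5\log(n+1)\}\qquad(n\ge1).
\end{equation}
The second bound holds because $\|G_j\|_{(n)}\le n+1$. For the first, let $r=e^{-\lambda}$ with $0<\lambda\le1$. Then $M_{h_j^{[r]}}$ has non-negative real part and norm at most $\frac{1+r}{1-r}\le3/\lambda$. Thus $\|G_j^{[r]}\|_M^2\le1+9\tau_j^2/\lambda^2$. Since $\prod_{j\ge1}(1+s^2/j^2)\le e^{\pi s}$, \eqref{semi} yields $\log\|G\|_{(n)}\le n\lambda+3\pi\eta/(2\lambda)$. Take $\lambda=\sqrt{\eta/n}$.

For large $N$, the right side of \eqref{Gbound} is at most $v(n)/2$ for every $n\ge N$: use the first bound when $n\le N^{11}$ and the second when $n>N^{11}$. Consequently $\|P_na_k\|\le\sum_{j\ge n}e^{-v(j)/2}$ for $n\ge N$. For large $N$ this gives $\sum_{n\ge N}(2n+1)\|P_na_k\|\le1$. As $\|a_k\|,\|q_k\|\ge1$, equation \eqref{newton} now implies
\[
\|a_kh_k\|\le2+\sum_{n\ge0}(2n+1)\|P_na_k\|\le3+N^2\|a_k\|\le2N^2\|a_k\|.
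\]

\emph{Step 3: some iterate has a small inverse.} By \eqref{newton}, $\operatorname{Re}\langle a_k,a_kh_k\rangle=\|q_k\|^{-2}$. If $\|q_k\|\ge2$, then, since $\tau_k\le1/(10N^4)$,
\[
\|a_{k+1}\|^2\le\left((1-\tau_k)^2+\tfrac12\tau_k+4N^4\tau_k^2\right)\|a_k\|^2\le(1-\tau_k)\|a_k\|^2.
\]
But $\sum\tau_k\ge\eta\log(N/10)>2\log K$ for large $N$, while every $\|a_k\|$ is at least $1$. So $\|q_k\|<2$ for some $k<N^5$. Finally, $a^{-1}=H_{k_0}\cdots H_{k-1}q_k$, where $\|H_j\|_{(n)}\le n+1$ and $\|q_k\|_{(n)}\le2(n+1)$.
\end{proof}

\section{Factorization of smooth Toeplitz operators}

\begin{thm}\label{positive}
Let $w$ be a regular weight with $\sum w_n^2/(n^2\log n)=\infty$. Let $T\ge0$ be left Toeplitz, with symbol $t\in\mathscr C(w)$ and $\Delta(T)>0$. Then $T=M_a^*M_a$ with $a$ outer. Moreover, there are constants $C,p$ such that
\[
\|P_na^{-1}\|\le Cn^p,\qquad \|P_{\ge n}a\|\le C\sum_{j\ge n}j^p\|P_jt\|\qquad(n\ge1).
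\]
\end{thm}
\begin{proof}
Assume $T\le I/2$, and let $\epsilon$ run through $2^{-1},2^{-2},\dots$. Put $K=\Delta(T)^{-1/2}$, so that $1/K\le a_\epsilon(0)\le1$. Set $\Lambda_\epsilon(n)=\log\|a_\epsilon^{-1}\|_{(n)}$, which is bounded in $n$ for each $\epsilon$. Fix a large integer $N_0$, depending only on $T$ and $w$. Let $N(\epsilon)$ be the least integer $N\ge N_0$ such that
\[
\Lambda_\epsilon(n)\le w_n/2\qquad\text{for all }n\ge N.
\]
By \eqref{aeps} and regularity, $a_\epsilon/a_\epsilon(0)$ satisfies the hypotheses of Proposition \ref{growth} with $N=N(\epsilon)$, provided $N_0$ is large enough. Hence
\begin{equation}\label{poly}
\Lambda_\epsilon(n)\le\log K+N(\epsilon)^5\log(n+1)\qquad(n\ge1),
\end{equation}
and in particular
\begin{equation}\label{improve}
\Lambda_\epsilon(n)\le w_n/4\qquad(n\ge N(\epsilon)^{11}).
\end{equation}
Since $T+\epsilon I\le2(T+\frac\epsilon2I)$, we have $\|a_{\epsilon/2}^{-1}a_\epsilon\|_M\le\sqrt2$, so $\Lambda_{\epsilon/2}\le\Lambda_\epsilon+1$. It follows from \eqref{improve} that $N(\epsilon/2)\le N(\epsilon)^{11}$.

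Suppose that $N(\epsilon)$ is unbounded. Let $\epsilon_1=1/2$, and let $\epsilon_{i+1}$ be the first value after $\epsilon_i$ for which $N(\epsilon_{i+1})>N(\epsilon_i)^{11}$. With $N_i=N(\epsilon_i)$, we get
\[
N_i^{11}<N_{i+1}\le N_i^{121}.
\]
The invertible multiplier $a_{\epsilon_i}^{-1}a_{\epsilon_{i+1}}$ is contractive. Write its value at $0$ as $e^{-E_i}$, so that $\sum E_i\le\log K$. At $n=N_{i+1}-1$, minimality gives $\Lambda_{\epsilon_{i+1}}(n)>w_n/2$, while $\Lambda_{\epsilon_i}(n)\le w_n/4$ by \eqref{improve}. Lemma \ref{harnack} therefore gives
\[
w_n/4\le E_i+\sqrt{8E_in}.
\]
We may assume $\log K\le w_n/8$. Then $E_i\ge w_n^2/(512n)$. Since $w_n^2/n$ is non-increasing,
\[
\sum_{N_{i+1}\le n<N_{i+2}}\frac{w_n^2}{n^2\log n}\le512E_i\sum_{N_{i+1}\le n<N_{i+1}^{121}}\frac1{n\log n}=O(E_i).
\]
Summing over $i$ contradicts the divergence hypothesis.

So $N(\epsilon)$ is bounded. By \eqref{poly} and \eqref{aeps}, the asserted estimates hold for $a_\epsilon$, uniformly in $\epsilon$. Each $P_n$ has finite rank, so a subsequence converges in the norm $\sum_n\|P_nf\|$, and hence in multiplier norm, to some $a$. This $a$ satisfies the same estimates, $T=M_a^*M_a$, and $a(0)^2=\Delta(T)$. If $f(0)=1$, then $\|fa-a(0)\|^2=\langle f,Tf\rangle-\Delta(T)$, which can be made arbitrarily small. The closed range of $M_a$ thus contains $1$ and is $L$-invariant. So $a$ is outer.
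\end{proof}

\section{Non-factorable Toeplitz operators}

\begin{thm}\label{negative}
Let $w$ be any weight with $\sum w_n^2/(n^2\log n)<\infty$. There is a non-factorable left Toeplitz operator $T\ge0$ with $\Delta(T)>0$ and symbol in $\mathscr C(w)$.
\end{thm}

It is convenient to have three letters. Fix distinct words $x,y,z$ of length two. Every word factors uniquely as a word not ending in $x$, $y$ or $z$, followed by a word in $x,y,z$. Hence $(M_x,M_y,M_z)$ is a direct sum of copies of the right free shift in three variables, and similarly for $(M_x,M_y)$ and for $M_x$. We may therefore compute with $x,y,z$ as free variables. For polynomials $f,g$ in $x,y$, splitting words at their last $z$ gives
\begin{equation}\label{marker}
M_{zf}^*M_{zg}=\langle f,g\rangle I,\qquad M_f^*M_{zg}=M_{z(M_f^*g)}.
\end{equation}
In particular $\|pzf\|=\|p\|\|f\|$ for all $p$. The same identities hold with $y$ in place of $z$ when $f,g$ are bounded analytic functions of $x$. We identify such functions with functions of $\zeta$ on the unit circle. Then $M_f^*g$ is the projection of $\bar fg$ onto $H^2$. Integrals over the circle use normalized Lebesgue measure.

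\subsection{Moving mass to infinity}

\begin{prop}\label{glue}
Let $u_k$, $k\ge0$, and $g_k$, $k\ge1$, be polynomials in $x,y$. Assume that each $u_k$ is an invertible contractive multiplier with $|u_k(0)|<1$, and that $\|g_ku_k\|=1$ and $\|g_k\|^2<2$. Put
\[
\varepsilon_k=\|M_{u_{k-1}}^*M_{u_k}^*M_{u_k}g_k\|,\qquad\theta_k=\|g_ku_ku_{k+1}\|^2,
\]
\[
D_k=\deg u_0+\sum_{j=1}^k(2\deg u_j+\deg g_j+2).
\]
If $\sum9^k\varepsilon_k<\infty$ and $\sum\theta_k<1$, then there is a non-factorable left Toeplitz $T\ge0$ with
\[
\Delta(T)\ge\prod_{k\ge0}|u_k(0)|^2,\qquad
\|P_{\ge n}T1\|\le\sum_{k:\,D_k\ge n}9^k\varepsilon_k\quad(n>D_0).
\]
\end{prop}
\begin{proof}
By Theorem \ref{Pop}(iii), there is a polynomial $c_k$ in $x,y$ with $\deg c_k\le\deg u_k$ and $M_{c_k}^*M_{c_k}=I-M_{u_k}^*M_{u_k}$. It is non-zero, since $\|u_k^{-1}\|>1$ shows that $M_{u_k}$ is not isometric. Set $B_k=1+c_kzg_k$, so that $\|B_k\|_M\le3$. We have
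\[
(c_kzg_k)^n=c_k(zg_kc_k)^{n-1}zg_k,\qquad\|g_kc_k\|^2=\|g_k\|^2-1<1.
\]
Hence $B_k$ is invertible, by \eqref{marker} and a Neumann series. Also by \eqref{marker},
\[
M_{B_ku_k}^*M_{B_ku_k}=I+2\operatorname{Re}(M_{z\xi_k}M_{c_k}),\qquad\xi_k=M_{u_k}^*M_{u_k}g_k,
\]
and $\|M_{u_{k-1}}^*M_{z\xi_k}\|=\varepsilon_k$. Define
\[
A_0=1,\qquad A_k=A_{k-1}u_{k-1}B_k,\qquad T_k=M_{A_ku_k}^*M_{A_ku_k}.
\]
The preceding identities give
\begin{equation}\label{step}
|\langle f,(T_k-T_{k-1})f'\rangle|\le2\varepsilon_k\|fA_{k-1}\|\|f'A_{k-1}\|\qquad(f,f'\in\mathbb H^2_d).
\end{equation}
Since $\|A_k\|_M\le3^k$, we get $\|T_k-T_{k-1}\|\le9^k\varepsilon_k$. So $T_k$ converges in norm to a positive left Toeplitz operator $T$. The tail bound follows from $\deg T_k1\le D_k$. The entropy bound follows from $\langle f,T_kf\rangle\ge|f(0)|^2\prod_{j\le k}|u_j(0)|^2$.

It remains to prove that $T$ is not factorable. The part of $A_k$ containing exactly $k$ letters $z$ is
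\[
Z_k=u_0(c_1zg_1)u_1(c_2zg_2)\cdots u_{k-1}(c_kzg_k).
\]
Put $p_k=Z_kA_k^{-1}$, so that $p_k=P_{\ge k}p_k$. Since $\|g_ju_jc_{j+1}\|^2=1-\theta_j$,
\[
\langle1,T_kp_k\rangle=\langle p_k,T_kp_k\rangle=\|Z_ku_k\|^2=\|u_0c_1\|^2\prod_{j=1}^{k-1}(1-\theta_j)\longrightarrow\ell>0.
\]
For $j>k$ we have $\|p_kA_{j-1}\|\le3^{j-1}$. Summing \eqref{step} over these $j$ shows that $\langle1,Tp_k\rangle$ and $\langle p_k,Tp_k\rangle$ also tend to $\ell$. But if $T=M_a^*M_a$, then
\[
|\langle1,Tp_k\rangle|=|\langle a,p_ka\rangle|\le\|P_{\ge k}a\|\langle p_k,Tp_k\rangle^{1/2}\longrightarrow0,
\]
a contradiction.
\end{proof}

\subsection{The building blocks}

Write $I(\delta)=\{e^{i\theta}:|\theta|\le\delta\}$. We begin with some standard localized polynomials.

\begin{lemma}\label{cutoff}
For an integer $n\ge1$ and $0<\delta\le1$, there are an analytic polynomial $h=h_{n,\delta}$ and trigonometric polynomials $\psi=\psi_{n,\delta}$ and $s=s_{n,\delta}$, all of degree at most $22n/\delta$, such that:
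\begin{enumerate}
\item[\rm(i)] $\|h\|=1$ and $\int_{I(\delta)^c}|h|^2\le e^{-n}$.
\item[\rm(ii)] $0\le\psi\le1$, with $\psi\ge1-e^{-n}$ on $I(\delta)$ and $\psi\le e^{-n}$ off $I(3\delta)$.
\item[\rm(iii)] $e^{-n}\le s\le1$, with $s\le2e^{-n}$ on $I(\delta)$ and $s\ge1-e^{-n}$ off $I(3\delta)$. Hence $\int\log s\ge-n\delta-2e^{-n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell=\lceil22/\delta\rceil$. The modulus of $(1+\zeta+\dots+\zeta^{\ell-1})/\ell$ at $\zeta=e^{i\theta}$ is at least $2/\pi$ for $|\theta|\le\pi/\ell$, and at most $\pi/(\ell|\theta|)$ for $|\theta|\le\pi$. Let $h$ be its $n$th power, normalized. The mass of $|h|^2$ off $I(\delta)$ is at most
\[
\left(\frac{\pi}{\ell\delta}\right)^{2n-1}\left(\frac\pi2\right)^{2n}\le\left(\frac{\pi^3}{88}\right)^n\le e^{-n}.
\]
Now take $\psi=|h|^2*1_{I(2\delta)}$ and $s=1-(1-e^{-n})\psi$.
\end{proof}

The next construction couples $m$ one-variable estimates in series. It gives a multiplier of degree $O(m^3)$ whose adjoint nearly annihilates a vector of degree $O(m^4)$. This gap between the degrees accounts for the factor $\log n$ in our criterion.

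\begin{lemma}\label{block}
For all sufficiently large integers $m$, and all integers $\kappa$ with $\sqrt m\le\kappa\le m$, there are polynomials $u=u_{m,\kappa}$ and $\phi=\phi_{m,\kappa}$ in $x,y$ with the following properties. All implied constants are absolute.
\begin{enumerate}
\item[\rm(i)] $u$ is an invertible contractive multiplier of degree $O(m^3)$, and
\[
0<-\log|u(0)|=O(\kappa^2/m^2+m^{-1/2}).
\]
\item[\rm(ii)] $\deg\phi=O(m^4)$, $1\le\|\phi\|\le2$, and $\|M_u^*\phi\|\le e^{-m\kappa/2}$.
\item[\rm(iii)] Let $u'=u_{m',\kappa'}(-x,y)$ and $u''=u_{m'',\kappa''}(x,y)$, where $m'\ge m$, $m'\kappa'\ge m\kappa$ and $m\le m''\le m^2$. Then, for some $\nu\in[3/4,1]$,
\[
\|M_{u'}^*M_{u'}\phi-\nu\phi\|=O(e^{-2m\kappa}),\qquad\|\phi u'u''\|\le e^{-\sqrt m/3}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Set
\[
Q=100m,\qquad\delta=\kappa/m^3,\qquad Y=2m\kappa,\qquad D=22YQ,\qquad\gamma=4e^{-\kappa/2}.
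\]
For large $m$, we have $\delta\le m^{-2}\le1/Q$, and $m\gamma$ is as small as we please. Let $\zeta_j=e^{2\pi ij/Q}$ for $0\le j<m$. The arcs $\zeta_jI(3/Q)$ are disjoint and lie in $J:=I(1/4)$.

\emph{The one-variable ingredients.} Let
\[
F(\zeta)=s_{2\kappa,Q\delta}(\zeta^Q)\,s_{\lceil\sqrt m\rceil,1/m}(\zeta).
\]
By the classical Fej\'er--Riesz theorem, there is a polynomial $\alpha$ of degree $O(m^3)$, without zeros in the closed disk, such that $|\alpha|^2=1-\psi_{Y,1/4}(1-F)$. Then $e^{-3\kappa}\le F\le|\alpha|^2\le1$, and
\begin{equation}\label{alpha}
|\alpha|^2\le3e^{-2\kappa}\text{ on }\zeta_jI(\delta),\qquad
|\alpha|^2\le3e^{-\sqrt m}\text{ on }I(1/m),\qquad
|\alpha|^2\ge1-e^{-Y}\text{ on }-J.
\end{equation}
Moreover,
\begin{equation}\label{cost}
2\log|\alpha(0)|\ge\int\log F\ge-200\kappa^2/m^2-O(m^{-1/2}).
\end{equation}
Define analytic polynomials of degree $O(m^3)$ by
\[
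\chi_j(\zeta)=\zeta^D\psi_{Y,1/Q}(\bar\zeta_j\zeta),\qquad h_j(\zeta)=\mu\,h_{2\kappa,\delta}(\bar\zeta_j\zeta),\qquad f_j=\chi_jh_j,
\]
where $\mu\in[1,2]$ is chosen to make $\|f_j\|=1$. By \eqref{alpha}, $\|\alpha h_j\|\le4e^{-\kappa}$. For $i\ne j$ we have $|\chi_i\chi_j|\le e^{-Y}$ on the whole circle, so
\begin{equation}\label{sep}
\|f_i\chi_j\|\le2e^{-Y},\qquad|\langle f_i,f_j\rangle|\le4e^{-Y}\qquad(i\ne j).
\end{equation}

\emph{Proof of} (i). Regard these as polynomials in $x$, and put
\[
\beta=\gamma\sum_{j=0}^{m-2}\chi_j\,y\,f_{j+1},\qquad u=\frac{\alpha-\beta}{1+m\gamma}.
\]
Since $\|\beta\|_M\le m\gamma$, $u$ is contractive. The bound on $u(0)$ follows from \eqref{cost}.

To prove invertibility, expand $(\beta\alpha^{-1})^m$ into fewer than $m^m$ terms
\[
\gamma^m\chi_{j_1}\,y\,(f_{j_1+1}\alpha^{-1}\chi_{j_2})\,y\cdots y\,(f_{j_{m-1}+1}\alpha^{-1}\chi_{j_m})\,y\,(f_{j_m+1}\alpha^{-1}).
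\]
The indices lie in $\{0,\dots,m-2\}$, so $j_{l+1}\ne j_l+1$ for at least one $l$. By \eqref{marker} and \eqref{sep},
\[
\|(\beta\alpha^{-1})^m\|_M\le2(m\gamma)^me^{3m\kappa/2-Y}<1.
\]
Thus $\alpha-\beta=(1-\beta\alpha^{-1})\alpha$ is invertible.

\emph{Proof of} (ii). Let $e_j=\gamma^{-1}M_\alpha^*(x^{2D}h_j)$, so that $\|e_j\|\le e^{-\kappa/2}$. We have $M_{\chi_j}^*(x^{2D}h_j)=f_j$, and $M_\alpha^*$ commutes with $M_{\chi_j}^*$. Hence $M_\alpha^*f_j=\gamma M_{\chi_j}^*e_j$. Define
\[
W_0=1,\qquad W_{j+1}=W_je_jy,\qquad\phi=\sum_{j=0}^{m-1}W_jf_j.
\]
The summands are orthogonal, with norms $\|W_j\|\le e^{-j\kappa/2}$. So $\deg\phi=O(m^4)$, $1\le\|\phi\|\le2$ and $\|\phi-f_0\|\le2e^{-\kappa/2}$. By \eqref{marker},
\[
M_\alpha^*\phi=\gamma\sum_{j=0}^{m-1}W_j(M_{\chi_j}^*e_j),\qquad
M_\beta^*\phi=\gamma\sum_{i,j=0}^{m-2}\langle f_{i+1},f_{j+1}\rangle W_j(M_{\chi_i}^*e_j).
\]
The diagonal terms of the second sum cancel all but the last term of the first. By \eqref{sep},
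\[
\|M_u^*\phi\|\le\gamma e^{-m\kappa/2}+4\gamma m^2e^{-Y}\le e^{-m\kappa/2}.
\]

\emph{Proof of} (iii). Use primes for the ingredients of $u'$, with $x$ already replaced by $-x$, and double primes for those of $u''$. On $J$, both $1-|\alpha'|^2$ and $|\chi_i'|$ are at most $e^{-Y}$. Off $J$, $|\chi_j|\le e^{-Y}$. Therefore
\[
\|(1-|\alpha'|^2)f_j\|_{L^2}\le2e^{-Y},\qquad\|f_j\chi_i'\|\le2e^{-Y},\qquad|\langle f_i',\alpha'f_j\rangle|\le4e^{-Y}.
\]
Since $\sum\|W_j\|\le2$ and $m'\gamma'\le1$, these bounds and \eqref{marker} show, respectively, that
\[
(I-M_{\alpha'}^*M_{\alpha'})\phi,\qquad M_{\beta'}\phi,\qquad M_{\beta'}^*M_{\alpha'}\phi
\]
have norm $O(e^{-Y})$. This proves the first estimate, with $\nu=(1+m'\gamma')^{-2}$.

Next, $\delta\le1/m''$, so \eqref{alpha} for $\alpha''$ gives $\|f_0\alpha''\|^2\le3e^{-\sqrt m}+4e^{-2\kappa}$. For large $m$ it follows that
\[
\|\phi u'u''\|\le\|\phi-f_0\|+m'\gamma'+m''\gamma''+\|f_0\alpha'\alpha''\|\le e^{-\sqrt m/3}.\qedhere
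\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Write $\sigma_n=w_n/\sqrt n$. Choose $m_0$ large and let $m_{k+1}=\lceil m_k^{4/3}\rceil$. The sums $\sum_{m_{k-1}<n\le m_k}1/(n\log n)$ are bounded below and $\sigma_n$ is non-increasing. So the hypothesis gives $\sigma_n\to0$ and
\begin{equation}\label{sigma}
\sum_k\sigma_{m_k}^2<\infty.
\end{equation}
For any integers $\kappa_k\in[\sqrt{m_k},m_k]$, define
\[
u_k=u_{m_k,\kappa_k}((-1)^kx,y),\qquad\phi_k=\phi_{m_k,\kappa_k}((-1)^kx,y),\qquad g_{k+1}=\frac{\phi_k}{\|\phi_ku_{k+1}\|}.
\]
We have $m_{k+1}\kappa_{k+1}\ge m_{k+1}^{3/2}\ge m_k\kappa_k$ and $m_{k+2}\le m_k^2$. The substitution $x\mapsto-x$ is unitarily implemented, so Lemma \ref{block} applies for every $k$. It gives $\|\phi_ku_{k+1}\|^2\ge\frac23\|\phi_k\|^2$ and, in the notation of Proposition \ref{glue},
\[
\|g_{k+1}\|^2\le\tfrac32,\qquad\varepsilon_{k+1}\le2e^{-m_k\kappa_k/2},\qquad\theta_{k+1}\le2e^{-2\sqrt{m_k}/3}.
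\]
For large $m_0$, that proposition produces a non-factorable $T$. Since $m_{k+1}^3\le8m_k^4$, we also have $D_{k+1}\le C^2m_k^4$ for an absolute integer $C$, independent of $m_0$ and the $\kappa_k$.

Now choose
\[
\kappa_k=\left\lceil\max\{\sqrt{m_k},\,4C\sigma_{m_k}m_k\}\right\rceil,
\]
which is at most $m_k$ if $m_0$ is large. Lemma \ref{block}(i) and \eqref{sigma} give $\Delta(T)\ge\prod|u_k(0)|^2>0$. If $n$ is large and $n\le D_{k+1}$, then $w_n\le C\sigma_{m_k}m_k^2\le m_k\kappa_k/4$. Hence
\[
\|P_{\ge n}T1\|\le e^{-w_n}\sum_{k\ge0}2\cdot9^{k+1}e^{-m_k\kappa_k/4}=O(e^{-w_n}).\qedhere
\]
\end{proof}

\begin{thm}\label{main}
For a regular weight $w$, statements {\rm(a)}, {\rm(b)} and {\rm(c)} of the Introduction are equivalent.
\end{thm}
\begin{proof}
Lemma \ref{transfer}, after rescaling $T$, gives (a)$\Leftrightarrow$(b). Theorems \ref{positive} and \ref{negative} give (b)$\Leftrightarrow$(c).
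\end{proof}

\section{Application to analytic symbols}

Theorem \ref{positive}, with $w_n=\sqrt n$, applies to every symbol with radius of convergence greater than $1$. For such symbols, the Fej\'er--Riesz problem therefore asks whether a non-zero positive operator must have finite entropy.

\begin{thm}\label{analytic}
Let $R_0=e^{2x_0}$, where $x_0>0$ and $x_0\tanh x_0=1$.
\begin{enumerate}
\item[\rm(i)] A positive left Toeplitz operator whose symbol has radius of convergence greater than $R_0$ is factorable. If $b\in[\mathbb H^\infty_d]_1$ has radius of convergence greater than $R_0$, then either $b$ is inner, or $b$ is non-CE and satisfies the conditions of Theorem \ref{JMthm}.
\item[\rm(ii)] There is a non-factorable positive left Toeplitz operator whose symbol has radius of convergence greater than $1$. There is a non-inner CE element of $[\mathbb H^\infty_d]_1$ with radius of convergence greater than $1$.
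\end{enumerate}
\end{thm}
\begin{proof}
(i) Assume $0\le T\le I/2$ and $T\ne0$, so that $t(0)>0$. Choose $e^\lambda$ strictly between $R_0$ and the radius of convergence of $t$. Then $\lambda/2>\coth(\lambda/2)$. So there is a small $\mu>0$ with
\[
c:=\lambda\tanh(\mu/2)-\mu\coth(\lambda/2)>0.
\]
Write $a_\epsilon(0)=e^{-E}$ and $r=e^{-\lambda}$. Dilation by $r$ is self-adjoint and multiplicative, so $M_f^*(g^{[r]})=(M_{f^{[r]}}^*g)^{[r]}$. Thus \eqref{aeps} gives
\[
a_\epsilon^{[1/r]}=\big(M_{a_\epsilon^{[r]}}^*\big)^{-1}(t^{[1/r]}+\epsilon).
\]
By H\"older's inequality and both bounds of Lemma \ref{harnack},
\[
t(0)^{(\lambda+\mu)/2}\le\|a_\epsilon\|^{\lambda+\mu}
\le\|a_\epsilon^{[e^\lambda]}\|^\mu\|a_\epsilon^{[e^{-\mu}]}\|^\lambda
\le(\|t^{[1/r]}\|+1)^\mu e^{-cE}.
\]
So $E$ stays bounded as $\epsilon\downarrow0$, that is, $\Delta(T)>0$. Apply Theorem \ref{positive} and Lemma \ref{transfer}.

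(ii) Let $n_k=2^{k+4}$. Let $u_k$ be a polynomial in $x$, without zeros in the closed disk, such that $|u_k(\zeta)|^2=s_{n_k,1/4}((-1)^k\zeta)$. Put $\phi_k=h_{n_k,1/4}((-1)^kx)$ and $g_{k+1}=\phi_k/\|\phi_ku_{k+1}\|$. By Lemma \ref{cutoff}, each of
\[
\|u_k\phi_k\|^2,\qquad\|(1-|u_{k+1}|^2)\phi_k\|_{L^2}^2,\qquad\|u_{k+2}\phi_k\|^2
\]
is at most $3e^{-n_k}$. Proposition \ref{glue} therefore applies, with
\[
\varepsilon_{k+1}\le4e^{-n_k/2},\qquad\theta_{k+1}\le4e^{-n_k},\qquad D_{k+1}=O(n_k).
\]
It gives a non-factorable $T$ for which $\|P_{\ge n}T1\|$ decays geometrically. By Theorem \ref{positive}, $\Delta(T)=0$. After rescaling $T$, Lemma \ref{transfer} supplies $b$.
\end{proof}

\begin{remark}
Every series with radius of convergence greater than $1$ is an NC Szeg\"o kernel vector at the strict row contraction $rL$, for some $r<1$. Part (ii) thus shows that the extension to kernels at infinite-dimensional points stated in \cite[Remark 4]{JM} cannot include the dichotomy between inner and non-CE multipliers. For non-CE multipliers of this type, the column $\binom ba$ is indeed inner, by Theorem \ref{main}.
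\end{remark}

\end{document}
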